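\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{Wigner's law for Ramanujan graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence of finite regular graphs is near-Ramanujan if the second adjacency
eigenvalue is at most $(2+o(1))\sqrt{d-1}$, where $d$ is the degree.

We prove that the eigenvalues of every near-Ramanujan sequence follow Wigner's
semicircle law, provided that the degree tends to infinity and is subpolynomial
in the number of vertices. No randomness and no assumption on the girth is
needed. Rigidity of this kind was known for fixed degree. We obtain it from a
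version of Kesten's theorem whose constants do not depend on the degree.

The proof is effective. It shows that the eigenvalue distribution of any
$d$-regular Ramanujan graph on $n$ vertices is within $C\log d/\log n$ of the
Kesten--McKay law in Kolmogorov distance, for an absolute constant $C$.
\end{abstract}

\section{Introduction}

Let $G$ be a finite $d$-regular graph on $|G|$ vertices, where $d\geq3$, and let
$d=\lambda_{1}(G)\geq\lambda_{2}(G)\geq\cdots$ be its adjacency eigenvalues. The
\emph{eigenvalue distribution} of $G$ is
\[
\mu_{G}=\frac{1}{|G|}\sum_{i}\delta_{\lambda_{i}(G)/\sqrt{d-1}}.
\]
Its counterpart for the $d$-regular tree $T_{d}$ is the \emph{Kesten--McKay law}
$\sigma_{d}$. Writing $\sigma$ for the semicircle law, which has density
$\frac{1}{2\pi}\sqrt{4-t^{2}}$ on $[-2,2]$, we have
\begin{equation}
\frac{\mathrm{d}\sigma_{d}}{\mathrm{d}\sigma}(t)=\frac{d(d-1)}{d^{2}-(d-1)t^{2}}.
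\tag{KM}
\end{equation}
On $[-2,2]$ this ratio lies between $2/3$ and $6$, and it tends to $1$ uniformly
as $d\rightarrow\infty$.

A connected graph $G$ is \emph{Ramanujan} if all its eigenvalues other than
$\pm d$ have absolute value at most $2\sqrt{d-1}$. The condition only concerns
the extreme eigenvalues. Nevertheless, for fixed degree it determines the whole
limiting spectrum. This was shown in \cite{agvmeas}, in answer to a question of
Lubotzky \cite{lub} on the relation between eigenvalues and girth.

\begin{theorem}
[Ab\'{e}rt, Glasner and Vir\'{a}g]\label{fixed}Fix $d\geq3$ and let $G_{n}$ be
$d$-regular Ramanujan graphs with $|G_{n}|\rightarrow\infty$. Then for every $k$
the number of $k$-cycles in $G_{n}$ is $o(|G_{n}|)$, and $\mu_{G_{n}}$ converges
weakly to $\sigma_{d}$.
\end{theorem}

This leaves open what happens when the degree grows. Random regular graphs of
growing degree obey the semicircle law \cite{dp,tvw}, and the problem is whether
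optimal expansion alone forces the same law. We use the following weak, one-sided
form of optimality.

\begin{definition}
A sequence $G_{n}$ of finite $d_{n}$-regular graphs is \emph{near-Ramanujan} if
$\lambda_{2}(G_{n})\leq(2+o(1))\sqrt{d_{n}-1}$.
\end{definition}

There are three obstacles. First, the statement about cycles in Theorem
\ref{fixed} becomes false. Adding a spanning family of disjoint triangles moves
each eigenvalue by at most $2$, so when $d_{n}\rightarrow\infty$, every vertex of
a near-Ramanujan graph may lie on a triangle. What the semicircle law calls for is
that the number of $k$-cycles per vertex be $o(d^{k/2})$.

Second, the known estimates are far from this scale. For a Ramanujan graph with
$L=\log_{d-1}|G|$, the bound of \cite[Theorem 1]{agvmeas} on the number of
$k$-cycles per vertex is of order $k2^{4k}(d-1)^{3k}(\log L)/L$. This is
$o(d^{k/2})$ for all $k$ only when $d=(\log|G|)^{o(1)}$.

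Third, some restriction on the degree is necessary. The incidence graph of a
projective plane is Ramanujan, it has about $2d^{2}$ vertices, and $\mu_{G}$
concentrates on $\pm1$. Generalized hexagons give Ramanujan graphs on about
$2d^{5}$ vertices for which $\mu_{G}$ concentrates on $0$, $\pm1$ and
$\pm\sqrt{3}$.

Our main theorem solves the problem for all subpolynomial degrees.

\begin{theorem}
\label{main}Let $G_{n}$ be a near-Ramanujan sequence of $d_{n}$-regular graphs with
$d_{n}\rightarrow\infty$ and $d_{n}=|G_{n}|^{o(1)}$. Then $\mu_{G_{n}}$ converges
weakly to the semicircle law, and for every $k$ the number of $k$-cycles in
$G_{n}$ is $o(d_{n}^{k/2}|G_{n}|)$.
\end{theorem}

The convergence in Theorems \ref{fixed} and \ref{main} follows from a single
inequality. It also applies to every \emph{signing} of $G$, that is, to the
Hermitian matrix obtained by giving the edges arbitrary weights of modulus $1$.

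\begin{theorem}
\label{effective}There is an absolute constant $C$ with the following property.
Let $d\geq3$, let $\varepsilon\geq0$ and let $G$ be a finite $d$-regular graph with
$\lambda_{2}(G)\leq(2+\varepsilon)\sqrt{d-1}$. Then for every interval $I$ we have
\[
\left\vert \mu_{G}(I)-\sigma_{d}(I)\right\vert \leq C\left(  \sqrt{\varepsilon
}+\frac{\log d}{\log|G|}\right)  .
\]
The same bound holds for the eigenvalue distribution of every signing of $G$.
\end{theorem}

This goes beyond \cite{agvmeas} even for fixed $d$. The estimates there control
cycles of length up to a constant times $\log\log|G|$, and so they resolve the
spectrum at scale $1/\log\log|G|$. The error term $\log d/\log|G|$ has the same
form as the one that Murty and Sinha \cite{ms} obtained for Hecke operators from
the trace formula. Theorem \ref{effective} derives it for graphs from the
Ramanujan bound alone.

Behind these results stands a statement on unimodular random graphs. This class,
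defined in Section \ref{prelim}, contains finite graphs with a uniform root and
Cayley graphs. By \cite[Section 3]{agvirs}, it also contains the Schreier graphs
of invariant random subgroups. For a vertex $x$ of a $d$-regular graph with
adjacency operator $A$, let $\mu_{x}$ be the spectral measure of $A/\sqrt{d-1}$ at
$x$. Let $N_{k}(x)$ be the number of nonbacktracking walks of length $k$ from $x$
to $x$.

\begin{theorem}
\label{kesten}Let $d\geq3$ and $R\geq1$ be integers, and let $(G,o)$ be a
$d$-regular unimodular random graph such that
\begin{equation}
\E\,\mu_{o}\Big(  \big(2+\tfrac{1}{2R^{2}},\infty\big)\Big)  \leq d^{-5R}.
\tag{H}
\end{equation}
Then
\begin{equation}
\E\min\bigg\{  1,\sum_{1\leq k\leq R/2}\frac{N_{k}(o)}{(d-1)^{k/2}}\bigg\}
\leq\frac{100}{R} \tag{Cyc}
\end{equation}
and, for an absolute constant $C$,
\begin{equation}
\E\min\bigg\{  1,\ \sup_{s\in\mathbb{R}}\frac{\left\vert \mu_{o}([s,\infty
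))-\sigma_{d}([s,\infty))\right\vert }{(4-s^{2})_{+}+R^{-2}}\bigg\}  \leq
\frac{C}{R}. \tag{Sp}
\end{equation}
\end{theorem}

Both bounds are sharp up to the constants (Proposition \ref{sharp}). If
$\Vert A\Vert\leq2\sqrt{d-1}$ a.s., then (H) holds for every $R$ and (Cyc) says
that $G=T_{d}$ a.s. For Cayley graphs this is Kesten's theorem \cite{kesten}, and
for unimodular random graphs it is proved in \cite{agvmeas}.

The denominator in (Sp) is small near $\pm2$, so the estimate also reaches the
two edges of the spectrum.

\begin{corollary}
\label{edges}There is an absolute constant $K$ with the following property. Let
$d\geq3$, let $G$ be a finite $d$-regular graph with
$\lambda_{2}(G)\leq2\sqrt{d-1}$ and let $K(\log d/\log|G|)^{2}\leq\delta\leq1$.
Then at least $\delta^{3/2}|G|/40$ eigenvalues of $G$ are
$\geq(2-\delta)\sqrt{d-1}$, and at least $\delta^{3/2}|G|/40$ are
$\leq-(2-\delta)\sqrt{d-1}$.
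\end{corollary}

For arbitrary regular graphs, the proportion that Serre's theorem and its
refinements provide at the upper edge is exponentially small in $\delta^{-1/2}$,
and the lower edge requires large odd girth; see \cite{mohar}. For Ramanujan
graphs, Ma, Tang, Wang and Zheng \cite{mtwz} recently gave a direct proof that
the lower edge carries a positive proportion, depending on $d$ and $\delta$.

The graphs of Theorem \ref{main} share two further properties with Wigner
matrices: asymptotic freeness and equidistribution of eigenvectors.

\begin{theorem}
\label{free}Let $G_{n}$ be as in Theorem \ref{main}.\newline
1) Fix $m$ and $c>0$, and partition the edges of $G_{n}$ in any way into $m$
regular spanning subgraphs, with degrees $d_{n,i}\geq cd_{n}$ and adjacency
matrices $A_{n,i}$. Then the matrices $A_{n,i}/\sqrt{d_{n,i}}$ $(1\leq i\leq m)$
converge in joint moments to a free semicircular family.\newline
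2) Assume that the smallest eigenvalue of $G_{n}$ has absolute value $o(d_{n})$.
Then for all real orthonormal eigenbases $(v_{n,i})_{i}$ and all functions
$f_{n}:V(G_{n})\rightarrow\lbrack-1,1]$ with zero sum, we have
\[
\lim_{n\rightarrow\infty}\frac{1}{|G_{n}|}\sum_{i}\Big(\sum_{x}f_{n}
(x)v_{n,i}(x)^{2}\Big)^{2}=0.
\]
\end{theorem}

Two related questions are not settled here. We do not know whether the assumption
$d_{n}=|G_{n}|^{o(1)}$ can be relaxed to $d_{n}\leq|G_{n}|^{\alpha}$ for some fixed
$\alpha>0$. In that range, Theorem \ref{effective} only puts every limit measure
within $C\alpha$ of the semicircle law. We also do not answer the question in
\cite{agvmeas} whether Ramanujan graphs of fixed degree have logarithmic
essential girth.\bigskip

\noindent\textbf{Spectra and short cycles: earlier work and methods.} McKay
\cite{mckay} showed that graphs of fixed degree with few short cycles obey the law
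$\sigma_{d}$, and Serre \cite{serre} expressed the possible limit measures through
densities of cycles. For growing degree, criteria that deduce the semicircle law
from a lack of cycles are due to Dumitriu and Pal \cite{dp}, Frenkel
\cite{frenkel}, and Gong, Li and Liu \cite{gll}. Forey, Fres\'{a}n, Kowalski and
Wigderson \cite{ffkw} used Deligne's equidistribution theorem to construct
near-Ramanujan graphs of degree about $\sqrt{|G|}$ with semicircular spectrum. In
these works the cycles, or the eigenvalues themselves, are controlled by an
assumption or by the construction. Our results need no such information. They
apply, for example, to the bipartite Ramanujan graphs of all degrees and sizes of
Marcus, Spielman and Srivastava \cite{mss}.

The opposite direction, from the spectrum to cycles, starts with Kesten
\cite{kesten}. The proofs for invariant random subgroups \cite{agvirs} and for
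unimodular random graphs \cite{agvmeas} modify a long closed walk at many places,
and use invariance to show that the local gains accumulate. Lyons and Peres
\cite{lp} gave an approach through the nonbacktracking random walk, and Huang and
Rahman \cite{hr} treated irregular graphs with a fixed universal cover. For fixed
degree and few short cycles, the analogue of part 2) of Theorem \ref{free} is the
quantum ergodicity theorem of Anantharaman and Le Masson \cite{alm}.

Like \cite{agvirs,agvmeas,lp}, we accumulate a local gain along a stationary walk,
but we measure the gain by Green functions of balls. On a tree, first passage
generating functions satisfy a classical recursion \cite{woess}. On a general
graph it survives as an inequality, and averaging over the edges turns it into a
scalar inequality in which $d$ no longer appears. Too many cycles would make its
solutions blow up within $R$ steps. Comparing balls with balls of the tree is
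familiar from proofs of the Alon--Boppana theorem \cite{friedman,mohar}. To pass
from cycles to the spectral measure we use the Chebyshev--Markov--Stieltjes
inequalities, following Sodin \cite{sodin}, and keep track of the edge behaviour.

\section{Preliminaries\label{prelim}}

Here we fix notation and collect the standard facts that we need. Throughout,
$d\geq3$ and $q=d-1$. The letters $C,C_{1},C_{2},\ldots$ denote absolute
constants.\bigskip

Graphs may have loops and multiple edges. Each directed edge $e$ has an origin
$e^{-}$, an endpoint $e^{+}$ and a reverse $\overline{e}$. A loop with
$\overline{e}=e$ is called a \emph{half-loop}. The graph is $d$-regular if every
vertex is the origin of $d$ edges. Its adjacency operator is
$(Af)(x)=\sum_{e^{-}=x}f(e^{+})$. We write $B_{r}(x)$ for the set of vertices
within distance $r$ of $x$, so $|B_{r}(x)|\leq2d^{r}$.

A walk is \emph{nonbacktracking} if no edge $e$ in it is immediately followed by
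$\overline{e}$. Fix a vertex $x$ and a covering map from $T_{d}$ to the component
of $x$ that sends the root to $x$. Walks from $x$ correspond bijectively to walks
from the root, and $x$ has exactly $N_{k}(x)$ preimages at distance $k$ from the
root. A closed walk is \emph{null} if its lift to $T_{d}$ is closed. Let
\[
c_{k}(x)=q^{-k/2}N_{k}(x).
\]

A \emph{signing} is a map $\omega$ from the edges to the unit circle with
$\omega(\overline{e})=\omega(e)^{-1}$. It defines the self-adjoint operator
$(A^{\omega}f)(x)=\sum_{e^{-}=x}\omega(e)f(e^{+})$. Let $\mu_{x}^{\omega}$ be the
spectral measure of $A^{\omega}/\sqrt{q}$ at $x$. For a finite graph, the
eigenvalue distribution of $A^{\omega}/\sqrt{q}$ is the average of the measures
$\mu_{x}^{\omega}$.

Define polynomials $U_{k}$ by $U_{k}(2\cos\varphi)=\sin((k+1)\varphi)/\sin\varphi$
for $k\geq0$, let $U_{k}=0$ for $k<0$, and put
\[
p_{k}=U_{k}-q^{-1}U_{k-2}.
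\]
Let $A_{k}^{\omega}(x,y)$ be the sum, over the nonbacktracking walks of length $k$
from $x$ to $y$, of the product of $\omega$ along the walk. We write $A_{k}$ when
$\omega\equiv1$. The next lemma is well known; see \cite{serre,sodin,gll}.

\begin{lemma}
\label{poly}We have $A_{k}^{\omega}=q^{k/2}p_{k}(A^{\omega}/\sqrt{q})$, and hence
\[
\left\vert \int p_{k}\,\mathrm{d}\mu_{x}^{\omega}\right\vert \leq c_{k}(x).
\]
The polynomials $p_{k}$ are orthogonal with respect to $\sigma_{d}$, and
$\int p_{k}^{2}\,\mathrm{d}\sigma_{d}=d/q$ for $k\geq1$.
\end{lemma}

\noindent\textbf{Proof. }Both sides of the identity satisfy $X_{0}=1$,
$X_{1}=A^{\omega}$, $X_{2}=(A^{\omega})^{2}-d$ and
$X_{k+1}=A^{\omega}X_{k}-qX_{k-1}$ for $k\geq2$. On $T_{d}$, the vector
$A_{k}\delta_{o}$ is the indicator of the sphere of radius $k$, which has
$dq^{k-1}$ elements for $k\geq1$. This gives the last assertion. $\square$\bigskip

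A random connected rooted graph $(G,o)$ is \emph{unimodular} if it satisfies the
mass transport principle
\[
\E\sum_{y}F(G,o,y)=\E\sum_{x}F(G,x,o)
\]
for every nonnegative measurable function $F$ of isomorphism classes of doubly
rooted graphs \cite{al}. A finite graph gives an example, by choosing $o$
uniformly and taking its component. For a function $\psi$ on directed edges let
\[
(\Pi\psi)(e)=\frac{1}{q}\sum_{f^{-}=e^{+},\ f\neq\overline{e}}\psi(f).
\]

\begin{lemma}
\label{stat}Let $(G,o)$ be a $d$-regular unimodular random graph and let
$\mathbf{e}$ be a uniform random edge with origin $o$. Then
$\E\,(\Pi\psi)(\mathbf{e})=\E\,\psi(\mathbf{e})$ for every nonnegative measurable
isomorphism invariant function $\psi(e)=\psi(G,e)$.
\end{lemma}

\noindent\textbf{Proof. }Let $\phi$ be any such function. Sending mass $\phi(e)$
from $e^{-}$ to $e^{+}$ along every edge $e$ shows that
$\E\,\phi(\mathbf{e})=\E\,\phi(\overline{\mathbf{e}})$. Take $\phi=\Pi\psi$. The
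value $(\Pi\psi)(\overline{\mathbf{e}})$ is the average of $\psi$ over the edges
with origin $o$ other than $\mathbf{e}$, and its expectation is
$\E\,\psi(\mathbf{e})$. $\square$\bigskip

For a finite set $D$ of vertices, let $A_{D}$ be the adjacency matrix of the
induced subgraph and let $\rho(D)$ be its largest eigenvalue. By the
Perron--Frobenius theorem $\rho(D)=\Vert A_{D}\Vert$, and $\rho(D)$ increases with
$D$. For $z>\rho(D)$, the \emph{Green function} of $D$ is
\[
g_{D}(y,x)=(z-A_{D})^{-1}(y,x)=\sum_{w}z^{-|w|-1},
\]
where $w$ runs over the walks in $D$ from $y$ to $x$ and $|w|$ is the length. We
set $g_{D}(y,x)=0$ for $y\notin D$. For $x,y\in D$ we have
\begin{equation}
z\,g_{D}(y,x)=\mathbf{1}(y=x)+\sum_{f^{-}=y}g_{D}(f^{+},x). \tag{G1}
\end{equation}
The ratio
\[
F_{D}(y,x)=g_{D}(y,x)/g_{D}(x,x)
\]
equals $\sum z^{-|w|}$, taken over the walks in $D$ from $y$ that end at their
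first visit to $x$. If $y\in D^{\prime}\subseteq D$, then cutting a walk at its
first visit to $y$ gives
\begin{equation}
g_{D}(v,x)\geq F_{D^{\prime}}(v,y)\,g_{D}(y,x)\qquad(v\in D^{\prime},\ x\in D).
\tag{G2}
\end{equation}

\begin{lemma}
\label{tree}Let $R\geq1$ be an integer, let $\zeta=2\cosh(1/R)$ and let
$z=\zeta\sqrt{q}$. Let $h(k)$ be the Green function of the $R$-ball of $T_{d}$
between its center and a vertex at distance $k$. Then $h(k)=h(0)q^{-k/2}u_{k}$,
where
\[
u_{1}\geq1-\frac{2}{R},\qquad u_{k}\geq\frac{1}{4}\quad(k\leq R/2),\qquad
\frac{1}{\sqrt{q}\,h(0)}=\zeta-\frac{d}{q}u_{1}\geq\frac{1}{2}.
\]
\end{lemma}

\noindent\textbf{Proof. }The Green function exists because $z>2\sqrt{q}$. By
(G1) we have $zh(k)=h(k-1)+qh(k+1)$ for $1\leq k\leq R$, where $h(R+1)=0$. So
$\zeta u_{k}=u_{k-1}+u_{k+1}$, which gives
\[
u_{k}=\frac{\sinh((R+1-k)/R)}{\sinh((R+1)/R)}.
\]
Since $e^{-t}\sinh(t)/t$ is decreasing for $t>0$, we get
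\[
1\geq u_{k}\geq\left(  1-\frac{k}{R+1}\right)  e^{-k/R}.
\]
This implies the first two bounds. The identity for $h(0)$ is (G1) at the center,
and the last bound follows from $\zeta\geq2$, $u_{1}\leq1$ and $d/q\leq3/2$.
$\square$

\section{Green functions of balls and short cycles}

This section contains the proof of (Cyc). We fix $R$ and a $d$-regular unimodular
random graph $(G,o)$ satisfying (H). As (Cyc) is trivial for $R\leq100$, we assume
$R>100$. All Green functions are taken at
\[
z=\zeta\sqrt{q},\qquad\zeta=2\cosh(1/R).
\]
Note that $2+R^{-2}\leq\zeta\leq2+1.01R^{-2}$.

\begin{definition}
A vertex $x$ is $r$\emph{-good} if $\rho(B_{r}(x))<z$. Let $\beta$ be the
probability that $o$ is not $2R$-good.
\end{definition}

If $x$ is $(r+1)$-good, then $x$ and all its neighbours are $r$-good. The
following lemma is the only place where (H) is used.

\begin{lemma}
\label{good}We have $\beta\leq R^{-2}$.
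\end{lemma}

\noindent\textbf{Proof. }Let $J=(2+\frac{1}{2R^{2}},\infty)$ and let $P$ be the
spectral projection of $A/\sqrt{q}$ corresponding to $J$. Suppose that $o$ is not
$2R$-good. Then some unit vector $f$ supported on $B_{2R}(o)$ has
$\langle Af,f\rangle\geq z$. Using $\Vert A\Vert\leq d$ we get
\[
2+\frac{1}{R^{2}}\leq\frac{\langle Af,f\rangle}{\sqrt{q}}\leq2+\frac{1}{2R^{2}
}+d\,\Vert Pf\Vert^{2}.
\]
By the Cauchy--Schwarz inequality, this yields
\[
\frac{1}{2dR^{2}}\leq\Vert Pf\Vert^{2}\leq\sum_{y\in B_{2R}(o)}\Vert P\delta
_{y}\Vert^{2}=\sum_{y\in B_{2R}(o)}\mu_{y}(J).
\]
Now Markov's inequality, the mass transport principle and (H) give
\[
\beta\leq2dR^{2}\,\E\big[\,|B_{2R}(o)|\,\mu_{o}(J)\big]\leq4R^{2}d^{1-3R}\leq
R^{-2},
\]
since $3^{3R-1}\geq4R^{4}$. $\square$\bigskip

For $R\leq r\leq2R$ and an edge $e$ with origin $x$, let
\[
\psi_{r}(e)=
\begin{cases}
\sqrt{q}\,F_{B_{r}(x)}(e^{+},x) & \text{if }x\text{ is }r\text{-good,}\\
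0 & \text{otherwise.}
\end{cases}
\]
If $x$ is $r$-good, then $\psi_{r}(e)>0$, and (G1) with $y=x$ reads
\begin{equation}
\frac{1}{\sqrt{q}\,g_{B_{r}(x)}(x,x)}=\zeta-\frac{1}{q}\sum_{e^{-}=x}\psi_{r}(e).
\tag{A}
\end{equation}

\begin{lemma}
\label{recursion}Let $R\leq r<2R$. Then every edge $e$ satisfies
$(\Pi\psi_{r})(e)\leq\zeta$. If $e^{-}$ is $(r+1)$-good, then
\[
(\Pi\psi_{r})(e)+\frac{1}{\psi_{r+1}(e)}\leq\zeta.
\]
\end{lemma}

\noindent\textbf{Proof. }Let $x=e^{-}$ and $y=e^{+}$. If $y$ is not $r$-good, then
$(\Pi\psi_{r})(e)=0$. If it is, the first claim follows from (A) at $y$, because
the left hand side of (A) is positive.

Now let $x$ be $(r+1)$-good, and put $D=B_{r+1}(x)$ and
$D^{\prime}=B_{r}(y)\subseteq D$. In (G1), the edge $f=\overline{e}$ contributes
$g_{D}(x,x)$. Estimating the other edges by (G2), we get
\[
z\,g_{D}(y,x)\geq g_{D}(x,x)+\sum_{f^{-}=y,\ f\neq\overline{e}}F_{D^{\prime}
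}(f^{+},y)\,g_{D}(y,x).
\]
Dividing by $\sqrt{q}\,g_{D}(y,x)$ gives the second claim. $\square$\bigskip

Averaging Lemma \ref{recursion} removes the degree from the problem. With
$\mathbf{e}$ as in Lemma \ref{stat}, let
\[
b_{r}=\frac{\E\,\psi_{r}(\mathbf{e})}{1-\beta}\qquad(R\leq r\leq2R).
\]
These numbers are positive by Lemma \ref{good} and finite by (A).

\begin{lemma}
\label{blowup}We have $b_{R}\leq1+4/R$.
\end{lemma}

\noindent\textbf{Proof. }Let $R\leq r<2R$ and let $\mathcal{G}$ be the event that
$o$ is $(r+1)$-good. It has probability at least $1-\beta$, so by the
Cauchy--Schwarz inequality
\[
\E\left[  \frac{1}{\psi_{r+1}(\mathbf{e})};\,\mathcal{G}\right]  \geq
\frac{(1-\beta)^{2}}{\E\,\psi_{r+1}(\mathbf{e})}=\frac{1-\beta}{b_{r+1}}.
\]
By Lemma \ref{stat} we have $\E\,(\Pi\psi_{r})(\mathbf{e})=(1-\beta)b_{r}$. So
taking expectations in Lemma \ref{recursion} and using Lemma \ref{good}, we obtain
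\begin{equation}
b_{r}+\frac{1}{b_{r+1}}\leq\frac{\zeta}{1-\beta}\leq2+\frac{4}{R^{2}}. \tag{B}
\end{equation}

Put $t_{r}=b_{r}-1-4/R^{2}$. Then (B) says that $1/b_{r+1}\leq1-t_{r}$. In
particular $t_{r}<1$ for $r<2R$. If $r<2R$ and $t_{r}\geq3/R$, then
\[
t_{r+1}\geq\frac{1}{1-t_{r}}-1-\frac{4}{R^{2}}\geq t_{r}+t_{r}^{2}-\frac{4}{R^{2}
}\geq t_{r}+\frac{t_{r}^{2}}{2}.
\]
Hence $t_{r+1}\geq3/R$ as well, and
\[
\frac{1}{t_{r+1}}\leq\frac{1}{t_{r}}-\frac{1}{2+t_{r}}\leq\frac{1}{t_{r}}
-\frac{1}{3}.
\]
Thus $t_{R}\geq3/R$ would lead in $R$ steps to $0<1/t_{2R}\leq R/3-R/3$, which is
impossible. We conclude that $b_{R}\leq1+3/R+4/R^{2}\leq1+4/R$. $\square$\bigskip

On the tree, $\psi_{R}$ takes the value $u_{1}\geq1-2/R$. So Lemma \ref{blowup}
leaves an excess of at most $6/R$, and it remains to show that the cycles
contribute to this excess. Let
\[
\Delta(x)=\sum_{1\leq k\leq R/2}c_{k}(x).
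\]

\noindent\textbf{Proof of (Cyc). }Let $x$ be an $R$-good vertex. Consider the
walks in the $R$-ball of $T_{d}$ that start at the root and end at a preimage of
$x$. They project to distinct closed walks at $x$ inside $B_{R}(x)$. So by Lemma
\ref{tree},
\[
g_{B_{R}(x)}(x,x)\geq\sum_{k=0}^{R}N_{k}(x)h(k)\geq h(0)\left(  1+\frac
{\Delta(x)}{4}\right)  .
\]
Subtracting (A) from the identity for $h(0)$ in Lemma \ref{tree}, we get
\begin{align*}
\frac{1}{q}\sum_{e^{-}=x}\left(  \psi_{R}(e)-u_{1}\right)   &  =\frac{1}{\sqrt
{q}\,h(0)}-\frac{1}{\sqrt{q}\,g_{B_{R}(x)}(x,x)}\\
&  \geq\frac{1}{2}\cdot\frac{\Delta(x)}{4+\Delta(x)}\geq\frac{\min
\{1,\Delta(x)\}}{10}.
\end{align*}
Since $d/q\leq3/2$, this gives
\[
\min\{1,\Delta(x)\}\leq\frac{15}{d}\sum_{e^{-}=x}\left(  \psi_{R}(e)-u_{1}\right)  .
\]
The root is $R$-good with probability at least $1-\beta$, and
$\psi_{R}(\mathbf{e})=0$ when it is not. Therefore
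\[
\E\min\{1,\Delta(o)\}\leq\beta+15(1-\beta)(b_{R}-u_{1})\leq\frac{1}{R^{2}}
+\frac{90}{R}\leq\frac{100}{R},
\]
by Lemmas \ref{tree}, \ref{good} and \ref{blowup}. $\square$

\section{Short cycles and the spectral measure}

We now complete the proof of Theorem \ref{kesten}, and deduce Theorem
\ref{effective} and Corollary \ref{edges}. The next lemma turns information on the
integrals of the $p_{k}$ into information on half-lines. It does not require the
measure to live on $[-2,2]$, which is why we need no assumption on the negative
eigenvalues.

\begin{lemma}
\label{cms}Let $M\geq1$ be an integer, let $\mu$ be a compactly supported
probability measure on $\mathbb{R}$ and let
$\Theta=\sum_{k=1}^{2M-2}\left\vert \int p_{k}\,\mathrm{d}\mu\right\vert $. Then
for every $s\in\mathbb{R}$ and for $I=[s,\infty)$ or $I=(s,\infty)$ we have
\[
\left\vert \mu(I)-\sigma_{d}(I)\right\vert \leq C_{1}\left(  \frac{1}{M}
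+\Theta\right)  \left(  (4-s^{2})_{+}+\frac{1}{M^{2}}\right)  .
\]
\end{lemma}

\noindent\textbf{Proof. }For $0\leq j\leq M+1$ let
\[
\theta_{j}=\frac{j\pi}{M+1},\qquad w_{j}=\frac{2\sin^{2}\theta_{j}}{M+1}.
\]
The Gauss quadrature of the semicircle law $\sigma$ has nodes
$\xi_{j}=2\cos\theta_{j}$ and weights $w_{j}$ $(1\leq j\leq M)$, and it is exact up
to degree $2M-1$. We use the polynomials of Markov and Stieltjes
\cite[Section 3.411]{szego}: for $1\leq j\leq M$ there are $P_{j}$ and $Q_{j}$ of
degree at most $2M-2$ such that
\[
P_{j}\geq\mathbf{1}_{[\xi_{j},\infty)}\quad\text{and}\quad Q_{j}\geq
\mathbf{1}_{(-\infty,\xi_{j}]}\quad\text{on }\mathbb{R},
\]
with equality at every node. They are the Hermite interpolants of these indicators
that have zero derivative at all nodes other than $\xi_{j}$.

Put $\xi_{0}=\infty$ and $\xi_{M+1}=-\infty$, and choose $j$ with
$\xi_{j+1}<s\leq\xi_{j}$. Let $f_{+}=P_{j+1}$ and $f_{-}=1-Q_{j}$, with the
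convention $P_{M+1}=Q_{0}=1$. Then $f_{-}\leq\mathbf{1}_{I}\leq f_{+}$ on
$\mathbb{R}$, and the quadrature formula gives
$\int(f_{+}-f_{-})\,\mathrm{d}\sigma=w_{j}+w_{j+1}$.

Let $2\cos\theta$ be the point of $[-2,2]$ closest to $s$, where
$0\leq\theta\leq\pi$, and let $v=(4-s^{2})_{+}=4\sin^{2}\theta$. As
$\theta_{j}\leq\theta\leq\theta_{j+1}$, both $\sin\theta_{j}$ and
$\sin\theta_{j+1}$ are at most $\sin\theta+\pi/(M+1)$. Since
$\sigma_{d}\leq6\sigma$ by (KM), we get
\begin{equation}
W:=\int(f_{+}-f_{-})\,\mathrm{d}\sigma_{d}\leq\frac{C_{2}}{M}\left(  v+\frac
{1}{M^{2}}\right)  . \tag{C}
\end{equation}

Let $f$ be either $f_{+}$ or $f_{-}$, and write
$f=\sum_{k=0}^{2M-2}a_{k}p_{k}$. Then $a_{0}=\int f\,\mathrm{d}\sigma_{d}$ is within
$W$ of $\sigma_{d}(I)$. For $1\leq k\leq2M-2$ we have
\[
|p_{k}(2\cos\varphi)|\leq3M\quad\text{and}\quad|p_{k}(2\cos\varphi)\sin
\varphi|\leq\frac{3}{2}.
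\]
The $\sigma_{d}$-integrals of $p_{k}$ over $I$ and over its complement have the
same absolute value. One of these two sets meets $[-2,2]$ in an end interval of
angular length $\alpha=\min\{\theta,\pi-\theta\}$. Hence
\[
\left\vert \int_{I}p_{k}\,\mathrm{d}\sigma_{d}\right\vert \leq6\cdot\frac{2}{\pi
}\cdot\frac{3}{2}\int_{0}^{\alpha}\sin\varphi\,\mathrm{d}\varphi\leq6\sin^{2}
\alpha=\frac{3v}{2}.
\]
By Lemma \ref{poly} and $|f-\mathbf{1}_{I}|\leq f_{+}-f_{-}$, it follows that
\[
|a_{k}|\leq\left\vert \int fp_{k}\,\mathrm{d}\sigma_{d}\right\vert \leq
3MW+\frac{3v}{2}.
\]
Therefore
\[
\left\vert \int f\,\mathrm{d}\mu-\sigma_{d}(I)\right\vert \leq W+\Theta\left(
3MW+\frac{3v}{2}\right)  .
\]
As $\int f_{-}\,\mathrm{d}\mu\leq\mu(I)\leq\int f_{+}\,\mathrm{d}\mu$, the claim
follows from (C). $\square$\bigskip

Let $R\geq1$ be any integer and let $\Delta(x)=\sum_{1\leq k\leq R/2}c_{k}(x)$ as
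before. Take $M=\lceil R/4\rceil$, so that $2M-2\leq R/2$. By Lemmas \ref{poly} and
\ref{cms}, for every vertex $x$ of a $d$-regular graph, every signing $\omega$ and
$I=[s,\infty)$ or $I=(s,\infty)$, we have
\begin{equation}
\left\vert \mu_{x}^{\omega}(I)-\sigma_{d}(I)\right\vert \leq C_{3}\left(  \frac
{1}{R}+\Delta(x)\right)  \left(  (4-s^{2})_{+}+\frac{1}{R^{2}}\right)  , \tag{D}
\end{equation}
where we may assume $C_{3}\geq1$.\bigskip

\noindent\textbf{Proof of Theorem \ref{kesten}. }We have already proved (Cyc). By
(D), the minimum in (Sp) is at most $C_{3}(1/R+\min\{1,\Delta(o)\})$. So (Sp)
follows from (Cyc). $\square$\bigskip

\noindent\textbf{Proof of Theorem \ref{effective}. }Let
\[
X=\min\left\{  \frac{1}{\sqrt{2\varepsilon}},\ \frac{\log|G|}{5\log d}\right\}  .
\]
It suffices to bound the error by an absolute constant times $1/X$, so we may
assume $X\geq1$. Let $R=\lfloor X\rfloor\geq X/2$. Then
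$\varepsilon\leq1/(2R^{2})$, so at most one eigenvalue of $A/\sqrt{q}$ exceeds
$2+1/(2R^{2})$. Since $1/|G|\leq d^{-5R}$, the graph $G$ with a uniform root
satisfies (H).

The left hand side of (D) is at most $1$, and the last factor on its right hand
side is at most $5$. So for every half-line $I$ as in (D),
\[
\left\vert \mu_{x}^{\omega}(I)-\sigma_{d}(I)\right\vert \leq5C_{3}\left(  \frac
{1}{R}+\min\{1,\Delta(x)\}\right)  .
\]
By (Cyc), the average of this bound over $x$ is at most $505C_{3}/R$. A general
interval is handled by taking the difference of two half-lines. $\square$\bigskip

\noindent\textbf{Proof of Corollary \ref{edges}. }Let
$R=\lfloor\log|G|/(5\log d)\rfloor$. The assumption on $\delta$ gives
$\log|G|/\log d\geq\sqrt{K/\delta}\geq\sqrt{K}$. So for large $K$ we have
$R>200$ and
\[
\frac{1}{R}\leq10\sqrt{\delta/K}\leq\sqrt{\delta}.
\]
As in the previous proof, (H) holds. By (Cyc) and Markov's inequality, at least
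half of the vertices $x$ satisfy $\Delta(x)\leq200/R$. For these $x$ and for
$s=\pm(2-\delta)$, the right hand side of (D) is at most
\[
C_{3}\cdot\frac{201}{R}\cdot5\delta\leq\frac{\delta^{3/2}}{20},
\]
provided that $K$ is large enough. On the other hand, by (KM),
\[
\sigma_{d}([-2,-2+\delta])=\sigma_{d}([2-\delta,2])\geq\frac{2}{3}\cdot\frac
{1}{2\pi}\int_{0}^{\delta}\sqrt{3t}\,\mathrm{d}t\geq\frac{\delta^{3/2}}{10}.
\]
So for these $x$, the measure $\mu_{x}$ gives mass at least $\delta^{3/2}/20$ to
each of $[2-\delta,\infty)$ and $(-\infty,-2+\delta]$. Summing over them proves the
corollary. $\square$\bigskip

A tree with loops shows that the rate in Theorem \ref{kesten} cannot be improved.

\begin{proposition}
\label{sharp}There is an absolute constant $c>0$ such that for every $R\geq2$ and
all large enough $d$, some $d$-regular unimodular random graph satisfies (H), while
the left hand sides of (Cyc) and (Sp) are at least $c/R$.
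\end{proposition}

\noindent\textbf{Proof. }Let $\varepsilon=1/(2R^{2})$ and
$\ell=\lfloor\varepsilon\sqrt{q}\rfloor$. Attach $\ell$ half-loops to every vertex
of $T_{d-\ell}$. The resulting graph is $d$-regular and unimodular. Its spectrum is
bounded above by $\ell+2\sqrt{q-\ell}\leq(2+\varepsilon)\sqrt{q}$, so (H) holds.

Walking $j$ steps away from $o$ in the tree, using a half-loop and walking back
shows that $N_{2j+1}(o)\geq\ell(q-\ell)^{j}$. So
$c_{k}(o)\geq(1-o(1))\varepsilon$ for every odd $k$, as $d\rightarrow\infty$. There
are at least $R/8$ odd values $k\leq R/2$, which settles the claim on (Cyc).

As $d\rightarrow\infty$, the measure $\mu_{o}$ converges to the translate of
$\sigma$ by $\varepsilon$. Hence $\mu_{o}([2,\infty))$ converges to
$\sigma([2-\varepsilon,2])\geq\varepsilon^{3/2}/10$. Taking $s=2$ settles the claim
on (Sp). $\square$

\section{Near-Ramanujan graphs of growing degree}

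It remains to prove Theorem \ref{main} and Theorem \ref{free}. Throughout this
section, $G_{n}$ is a near-Ramanujan sequence with $d_{n}\rightarrow\infty$ and
$d_{n}=|G_{n}|^{o(1)}$. We drop the index $n$, and all limits are taken as
$n\rightarrow\infty$. We first remove the truncation from (Cyc).

\begin{lemma}
\label{nonnull}For every fixed $\ell\geq1$, the number of closed walks of length
$\ell$ in $G$ that are not null is $o(d^{\ell/2}|G|)$.
\end{lemma}

\noindent\textbf{Proof. }Fix $k\geq1$. If $f$ is a unit vector supported on a set
$D$, then its projection to the constants has squared norm at most $|D|/|G|$.
Hence for large $n$, every vertex $x$ satisfies
\[
\rho(B_{k}(x))\leq\max\{\lambda_{2}(G),0\}+\frac{2d^{k+1}}{|G|}\leq3\sqrt{q}.
\]
Closed walks of length $k$ at $x$ stay in $B_{k}(x)$, so
$N_{k}(x)\leq\rho(B_{k}(x))^{k}$. This gives $c_{k}(x)\leq3^{k}$, and therefore
\[
c_{k}(x)\leq3^{k}\min\{1,c_{k}(x)\}.
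\]
For each fixed $R$, condition (H) holds when $n$ is large. So by (Cyc), the average
of $c_{k}(x)$ over $x$ tends to $0$.

A walk of length $\ell$ in $T_{d}$ between two given vertices at distance $k$ makes
exactly $(\ell-k)/2$ steps away from its target, and the other steps are forced.
So there are at most $2^{\ell}d^{(\ell-k)/2}$ such walks. Thus the number of closed
walks of length $\ell$ at $x$ that are not null is at most
\[
\sum_{k=1}^{\ell}2^{\ell}d^{(\ell-k)/2}N_{k}(x)\leq2^{\ell}d^{\ell/2}\sum
_{k=1}^{\ell}c_{k}(x).
\]
Summing over $x$ completes the proof. $\square$\bigskip

\noindent\textbf{Proof of Theorem \ref{main}. }By Theorem \ref{effective}, the
Kolmogorov distance between $\mu_{G}$ and $\sigma_{d}$ tends to $0$, and
$\sigma_{d}\rightarrow\sigma$ by (KM). A cycle is not null, so the bound on cycles
follows from Lemma \ref{nonnull}. $\square$\bigskip

\noindent\textbf{Proof of Theorem \ref{free}. }For 1), give colour $i$ to the edges
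of the $i$-th subgraph. Write $d_{i}$ for its degree and $Y_{i}$ for its adjacency
matrix divided by $\sqrt{d_{i}}$. Fix colours $i_{1},\ldots,i_{\ell}$. By the
moment formula for free semicircular families \cite[Lecture 8]{ns}, we have to
show that
\[
\frac{1}{|G|}\operatorname{tr}(Y_{i_{1}}\cdots Y_{i_{\ell}})
\]
tends to the number of noncrossing pairings of $\{1,\ldots,\ell\}$ that only join
positions of equal colour.

The trace counts the closed walks with the given sequence of colours, each with
weight $(d_{i_{1}}\cdots d_{i_{\ell}})^{-1/2}\leq(cd)^{-\ell/2}$. By Lemma
\ref{nonnull}, only null walks contribute to the limit. Lift a null walk to $T_{d}$
and pair each step away from the root with the first later step that reverses it.
This gives a noncrossing pairing that respects the colours. Given such a pairing
and the starting vertex, an outward step of colour $i$ can be chosen in $d_{i}$ or
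$d_{i}-1$ ways, and the inward steps are forced. As every $d_{i}$ tends to
infinity, each pairing contributes $1+o(1)$.

For 2), let $t_{i}=\lambda_{i}(G)/\sqrt{q}$, where $v_{i}$ belongs to
$\lambda_{i}(G)$, and regard $f$ as a diagonal matrix. Consider the measure
\[
\nu=\frac{1}{|G|}\sum_{i,j}\langle v_{i},fv_{j}\rangle^{2}\,\delta_{(t_{i},t_{j})}
\]
on $\mathbb{R}^{2}$. Its total mass is $\kappa=|G|^{-1}\sum_{x}f(x)^{2}\leq1$. By
Lemma \ref{poly}, for fixed $k,l\geq0$ we have
\[
\int p_{k}(s)p_{l}(t)\,\mathrm{d}\nu(s,t)=\frac{q^{-(k+l)/2}}{|G|}\sum_{x,y}
A_{k}(x,y)A_{l}(x,y)f(x)f(y).
\]
We claim that this tends to $0$ unless $k=l=0$. The sum runs over pairs of
nonbacktracking walks with common endpoints. If the two walks differ, then the
first one followed by the reverse of the second is a closed walk that is not null.
So by Lemma \ref{nonnull} these pairs contribute $o(1)$. The pairs of equal walks
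occur only for $k=l$, and they contribute
\[
\frac{1}{|G|}\left\langle f,\ q^{-k/2}p_{k}(A/\sqrt{q})f\right\rangle ,
\]
where $f$ is now regarded as a vector. This vector is orthogonal to the constants,
and on their orthogonal complement $A$ has norm $o(d)$. The coefficients of $p_{k}$
are bounded independently of $d$, so for $k\geq1$ this contribution is $o(1)$ as
well. The claim follows.

The coefficients of a fixed polynomial $\Phi(s,t)$ in the basis $p_{k}(s)p_{l}(t)$
are also bounded independently of $d$. Hence
\[
\int\Phi\,\mathrm{d}\nu=\kappa\int\Phi\,\mathrm{d}(\sigma_{d}\times\sigma
_{d})+o(1).
\]
Apply this to $\Phi_{N}(s,t)=(1-(s-t)^{2}/16)^{2N}$, which is nonnegative
everywhere and equals $1$ on the diagonal. Using $\sigma_{d}\leq6\sigma$, we get
\[
\limsup_{n\rightarrow\infty}\frac{1}{|G|}\sum_{i}\langle v_{i},fv_{i}\rangle
^{2}\leq36\int\Phi_{N}\,\mathrm{d}(\sigma\times\sigma).
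\]
On $[-2,2]^{2}$ we have $0\leq\Phi_{N}\leq1$, and $\Phi_{N}\rightarrow0$ off the
diagonal as $N\rightarrow\infty$. Since $\sigma$ has no atoms, the right hand side
tends to $0$ as $N\rightarrow\infty$. $\square$

\begin{thebibliography}{99}

\bibitem{agvirs}M. Ab\'{e}rt, Y. Glasner and B. Vir\'{a}g, Kesten's theorem for
invariant random subgroups, Duke Math. J. 163 (2014), 465--488.

\bibitem{agvmeas}M. Ab\'{e}rt, Y. Glasner and B. Vir\'{a}g, The measurable Kesten
theorem, Ann. Probab. 44 (2016), 1601--1646.

\bibitem{al}D. Aldous and R. Lyons, Processes on unimodular random networks,
Electron. J. Probab. 12 (2007), 1454--1508.

\bibitem{alm}N. Anantharaman and E. Le Masson, Quantum ergodicity on large regular
graphs, Duke Math. J. 164 (2015), 723--765.

\bibitem{dp}I. Dumitriu and S. Pal, Sparse regular random graphs: spectral density
and eigenvectors, Ann. Probab. 40 (2012), 2197--2235.

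\bibitem{ffkw}A. Forey, J. Fres\'{a}n, E. Kowalski and Y. Wigderson, Spectrally
indistinguishable pseudorandom graphs, arXiv:2511.21351.

\bibitem{frenkel}P. E. Frenkel, Convergence of graphs with intermediate density,
arXiv:1602.05937.

\bibitem{friedman}J. Friedman, Some geometric aspects of graphs and their
eigenfunctions, Duke Math. J. 69 (1993), 487--525.

\bibitem{gll}Y. Gong, W. Li and S. Liu, Spectral convergence of random regular
graphs: Chebyshev polynomials, non-backtracking walks, and unitary-color
extensions, arXiv:2406.05759.

\bibitem{hr}B. Huang and M. Rahman, On the local geometry of graphs in terms of
their spectra, arXiv:1807.06034.

\bibitem{kesten}H. Kesten, Symmetric random walks on groups, Trans. Amer. Math.
Soc. 92 (1959), 336--354.

\bibitem{lub}A. Lubotzky, Discrete Groups, Expanding Graphs and Invariant
Measures, Birkh\"{a}user, 1994.

\bibitem{lp}R. Lyons and Y. Peres, Cycle density in infinite Ramanujan graphs,
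Ann. Probab. 43 (2015), 3337--3358.

\bibitem{mtwz}J. Ma, Q. Tang, Y. Wang and Z. Zheng, On Spielman's Laplacian
eigenratio conjecture and related problems, arXiv:2604.17907.

\bibitem{mss}A. Marcus, D. Spielman and N. Srivastava, Interlacing families IV:
bipartite Ramanujan graphs of all sizes, SIAM J. Comput. 47 (2018), 2488--2509.

\bibitem{mckay}B. D. McKay, The expected eigenvalue distribution of a large
regular graph, Linear Algebra Appl. 40 (1981), 203--216.

\bibitem{mohar}B. Mohar, A strengthening and a multipartite generalization of the
Alon--Boppana--Serre theorem, Proc. Amer. Math. Soc. 138 (2010), 3899--3909.

\bibitem{ms}M. R. Murty and K. Sinha, Effective equidistribution of eigenvalues of
Hecke operators, J. Number Theory 129 (2009), 681--714.

\bibitem{ns}A. Nica and R. Speicher, Lectures on the Combinatorics of Free
Probability, Cambridge University Press, 2006.

\bibitem{serre}J.-P. Serre, R\'{e}partition asymptotique des valeurs propres de
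l'op\'{e}rateur de Hecke $T_{p}$, J. Amer. Math. Soc. 10 (1997), 75--102.

\bibitem{sodin}S. Sodin, Random matrices, nonbacktracking walks, and orthogonal
polynomials, J. Math. Phys. 48 (2007), 123503.

\bibitem{szego}G. Szeg\H{o}, Orthogonal Polynomials, 4th edition, American
Mathematical Society, 1975.

\bibitem{tvw}L. V. Tran, V. H. Vu and K. Wang, Sparse random graphs: eigenvalues
and eigenvectors, Random Structures Algorithms 42 (2013), 110--134.

\bibitem{woess}W. Woess, Random Walks on Infinite Graphs and Groups, Cambridge
University Press, 2000.

\end{thebibliography}

\end{document}
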